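\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\title{A bijective proof of the tropical Abramovich--Bertram formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Abramovich--Bertram formula expresses counts of curves on $\F_0=\PP^1\times\PP^1$ in terms of counts of curves on $\F_2$. We give a short proof of its tropical version. For suitable point conditions, tilting some floors of a tropical curve on $\F_0$ turns it into a tropical curve on $\F_2$ of the same multiplicity, and the binomial coefficients in the formula count the ways to undo this. The proof works in every genus and for refined multiplicities.
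\end{abstract}

\maketitle

\section{Introduction}

By Mikhalkin's Correspondence Theorem \cite{Mi05}, the number of curves of given class and genus through general points of a toric surface is a weighted count of piecewise linear graphs in the plane. A relation between such numbers can therefore have an explanation in terms of these graphs alone. The aim of this note is to give such an explanation for the relation that comes from degenerating $\F_0=\PP^1\times\PP^1$ to the Hirzebruch surface $\F_2$. It was found by Abramovich and Bertram for rational curves \cite{AB01} and by Vakil in any genus \cite{Vak00}.

To state it, we write multiplicities in a multiset as exponents and consider the degrees
\begin{align*}
\Delta_{\F_0}(a,a+b)&=\{(-1,0)^{a+b},\ (1,0)^{a+b},\ (0,-1)^{a},\ (0,1)^{a}\},\\
\Delta_{\F_2}(a,b)&=\{(-1,0)^{2a+b},\ (1,0)^{b},\ (0,-1)^{a},\ (2,1)^{a}\}.
\end{align*}
Let $\cN^g_{\F_0}(a,a+b)$ and $\cN^g_{\F_2}(a,b)$ be the weighted numbers of irreducible plane tropical curves of genus $g$ and of these degrees through $4a+2b+g-1$ general points (see notation \ref{not-curves}).

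\begin{theorem}\label{thm-main}
For all integers $a,b,g\geq 0$ with $a+b\geq 1$ we have
\begin{equation}\label{eq-main}
\cN^g_{\F_0}(a,a+b)=\sum_{k=0}^{a}\binom{b+2k}{k}\,\cN^g_{\F_2}(a-k,b+2k).
\end{equation}
\end{theorem}

The case $g=0$ is the main theorem of Franz and Markwig \cite{FM11}; for the summand $k=a$ see remark \ref{rem-last}. They use tropical intersection theory to establish Kontsevich-type recursions for both surfaces, and compare the two by induction. Brugall\'e and Markwig \cite{BMa16} obtain the formula in any genus, as a case of a relation between $\F_n$ and $\F_{n+2}$, by counting curves on a tropical surface in $\R^3$. Bousseau \cite{Bou21} proves a refined version, conjectured in \cite{Bru20}, with the degeneration formula of Gromov--Witten theory. He also raises the possibility of a purely combinatorial argument.

Our proof matches the curves on the two sides of \eqref{eq-main} directly. We choose coordinates in which every end, for both surfaces, has direction $(\pm1,\ast)$. Curves through vertically stretched points then consist of $2a+b$ graphs of functions, joined by vertical edges. Adding a function of slope $\pm1$ to one of these functions changes the degree of the curve but not its multiplicity, and \eqref{eq-main} follows by counting. The only result we quote is that the numbers in the theorem are well-defined.

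Stretched points, floors and elevators are due to Brugall\'e and Mikhalkin \cite{BMi09}. Lemma \ref{lem-floors} is a special case of their floor decomposition, which we prove from scratch. That the weighted graph underlying a floor diagram sees only the difference between the two end slopes of a floor is clear from their definition, and is used in \cite{AB13,LO18}. On Newton polygons, our operation is a piecewise linear shear of the kind known from mutations \cite{ACGK12}. What appears to be new is the observation that \eqref{eq-main} follows at once if the floors are taken with respect to a diagonal direction instead of a ruling.

In section \ref{sec-floors} we decompose curves into floors and show how to tilt them. Section \ref{sec-proof} contains the count that proves theorem \ref{thm-main}.

\section{Floors of tropical curves on $\F_0$ and $\F_2$}\label{sec-floors}

We first recall what is being counted.

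\begin{notation}\label{not-curves}
A plane tropical curve is a connected metric graph $\Gamma$, with unbounded edges called ends, together with a continuous map $h:\Gamma\to\R^2$. On each edge, $h$ is affine with derivative in $\Z^2$, called the direction vector of the edge. At each vertex the outgoing direction vectors add up to zero (the balancing condition). The genus is the first Betti number of $\Gamma$, and the degree is the multiset of outward direction vectors of the ends. The multiplicity of a $3$-valent vertex is $|\det(v,w)|$, where $v$ and $w$ are any two of its three direction vectors.

Given a degree $D$ and points $p_1,\ldots,p_n\in\R^2$ with $n=\#D+g-1$, let $\cC^g(D)$ be the set of isomorphism classes of curves of genus $g$ and degree $D$, with marked points $z_1,\ldots,z_n$ in the interiors of edges, such that $h(z_i)=p_i$ and all vertices are $3$-valent of nonzero multiplicity. (A straight line has two ends and no vertex.) The multiplicity of such a curve is the product of the multiplicities of its vertices.

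The configurations in general position have a complement of measure zero in $\R^{2n}$. For them, $\cC^g(D)$ is finite, and the sum $\cN^g(D)$ of the multiplicities of its elements does not depend on the configuration. See \cite[section 4]{Mi05}, and \cite{GM07} for a purely tropical proof of the independence. The numbers in theorem \ref{thm-main} are the $\cN^g(D)$ for the degrees in the introduction.
\end{notation}

\begin{notation}\label{not-shear}
Fix $a,b,g$ as in the theorem, and set $m=2a+b$ and $n=2m+g-1$. The map $\sigma(x,y)=(x-y,y)$ lies in $\mathrm{SL}_2(\Z)$, so it preserves multiplicities and $\cN^g(\sigma D)=\cN^g(D)$. Hence we may work with the degrees
\begin{align*}
\Delta&:=\sigma\Delta_{\F_0}(a,a+b)=\{(-1,0)^{a+b},\ (1,0)^{a+b},\ (1,-1)^a,\ (-1,1)^a\},\\
\Delta_k&:=\sigma\Delta_{\F_2}(a-k,b+2k)=\{(-1,0)^{m},\ (1,0)^{b+2k},\ (1,-1)^{a-k},\ (1,1)^{a-k}\}
\end{align*}
for $0\leq k\leq a$. Each of them has $m$ \emph{left ends} $(-1,\ast)$ and $m$ \emph{right ends} $(1,\ast)$. The numbers of ends of each slope are as follows.
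\[
\begin{array}{c|cc|ccc}
 &\multicolumn{2}{c|}{\text{left ends}}&\multicolumn{3}{c}{\text{right ends}}\\
\text{slope}&-1&0&-1&0&1\\ \hline
\Delta&a&a+b&a&a+b&0\\
\Delta_k&0&m&a-k&b+2k&a-k
\end{array}
\]
We choose points $p_i=(x_i,y_i)$, $1\leq i\leq n$, in general position for all these degrees, such that
\begin{equation}\label{eq-points}
0<x_i<1,\qquad x_i\neq x_j,\qquad |y_i-y_j|>m+1\qquad\text{for all }i\neq j.
\end{equation}
This is possible because \eqref{eq-points} defines a nonempty open set. Let $\cC$ be the union of $\cC^g(\Delta)$ and all the $\cC^g(\Delta_k)$ for these points.
\end{notation}

\begin{lemma}\label{lem-floors}
Every curve in $\cC$ has the following properties.
\begin{enumerate}
\item Its non-vertical edges form $m$ disjoint paths in $\Gamma$, called \emph{floors}. Each runs from a left end to a right end, with direction vectors $(1,s)$, $|s|\leq m$.
\item Each vertex lies on exactly one vertical edge. These edges are called \emph{elevators}.
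\item Each floor and each elevator contains exactly one marked point.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the non-vertical edges to the right, and replace an edge of direction $(u,v)$ by $u$ copies. By the balancing condition, equally many copies enter and leave each vertex, so we can pair them off. Since the first coordinate increases along them, the copies join up to $m$ paths from left ends to right ends, and these cover all non-vertical edges.

The same construction for the second coordinate gives one path for each end that points downwards, and an edge of direction $(u,v)$ lies on $|v|$ of these paths. At most $a\leq m$ ends point downwards, so $|v|\leq m$ for every edge.

Thus each of the $m$ paths from left to right is mapped bijectively to the graph of a function whose slopes have absolute value at most $m$. By \eqref{eq-points} it contains at most one marked point. As the $x_i$ are distinct, a vertical edge also contains at most one marked point.

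A $3$-valent graph of genus $g$ with $2m$ ends has $2m+2g-2$ vertices. All vertical edges are bounded, and no two of them share a vertex, as its multiplicity would be zero. So there are at most $m+g-1$ vertical edges.

But there are $n=m+(m+g-1)$ marked points, so all these bounds are attained. Hence each path and each vertical edge contains exactly one marked point, and there are exactly $m+g-1$ vertical edges, which gives (2). By (2) and the balancing condition, one non-vertical edge enters and one leaves each vertex, and they have the same $u$. So the non-vertical edges form disjoint paths along which $u$ is constant, and $u=1$ because this holds for the ends. These are the $m$ paths above, which proves (1) and (3).
\end{proof}

By (3), we can label a floor by its marked point. Let $C\in\cC$, let $S$ be a set of floors of $C$, and let $\varepsilon=\pm1$. To \emph{tilt} the floor containing $z_i$ means to compose the restriction of $h$ to this floor with
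\begin{equation}\label{eq-tilt}
(x,y)\longmapsto\bigl(x,\ y+\varepsilon(x-x_i)\bigr).
\end{equation}
This map fixes $p_i$ and adds $\varepsilon$ to all slopes of the floor. The picture (not to scale) shows a tilt of the upper floor for $a=1$, $b=g=0$ and $\varepsilon=1$.
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (-1.3,0)--(0,0)--(0.7,-0.7);
\draw (0,0)--(0,1.6);
\draw (-0.8,2.4)--(0,1.6)--(1.3,1.6);
\foreach \p in {(-0.5,0),(0,0.6),(0.4,1.6)} \fill \p circle (2pt);
\node at (-2,0.8) {$\Delta$};
\draw[->] (2.2,0.8)--(3.3,0.8);
\begin{scope}[xshift=5.5cm]
\draw (-1.3,0)--(0,0)--(0.7,-0.7);
\draw (0,0)--(0,1.2);
\draw (-1.3,1.2)--(0,1.2)--(1.2,2.4);
\foreach \p in {(-0.5,0),(0,0.6),(0.4,1.6)} \fill \p circle (2pt);
\node at (2,0.8) {$\Delta_0$};
\end{scope}
\end{tikzpicture}
\end{center}

\begin{lemma}\label{lem-tilt}
Tilting the floors in $S$ and adjusting the lengths of the elevators yields a marked tropical curve $T_S^{\varepsilon}C$ through $p_1,\ldots,p_n$, with the same underlying graph and the same vertex multiplicities as $C$. If its degree is $\Delta$ or one of the $\Delta_k$, then it lies in $\cC$ and $T_S^{-\varepsilon}T_S^{\varepsilon}C=C$.
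\end{lemma}

\begin{proof}
Let $V$ be a vertex. It lies on a floor through some $p_i$ and on an elevator through some $p_j$, with $j\neq i$. Then $h(V)=(x_j,y)$ with $|y-y_i|\leq m$ by lemma \ref{lem-floors}, and so $|y-y_j|>1$ by \eqref{eq-points}. The map \eqref{eq-tilt} moves $h(V)$ vertically by $|x_j-x_i|<1$. Hence the two vertices of the elevator stay on the line $x=x_j$, each on its original side of $p_j$. We join them by an edge with the original direction vector, and this edge still passes through $p_j$.

The linear part of \eqref{eq-tilt} has determinant $1$ and fixes vertical vectors. So at a vertex of a tilted floor, all three direction vectors are transformed by the same element of $\mathrm{SL}_2(\Z)$, which preserves the balancing condition and the multiplicity. At the other vertices the direction vectors do not change. Finally, the maps \eqref{eq-tilt} for $\varepsilon$ and $-\varepsilon$ are inverse to each other, and the positions of the floors determine the lengths of the elevators.
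\end{proof}

\section{The proof of theorem \ref{thm-main}}\label{sec-proof}

We call the slopes of the two ends of a floor its \emph{left slope} and its \emph{right slope}. The following small case shows where the binomial coefficients come from.

\begin{example}
Let $a=2$ and $b=g=0$, and number the seven points by height. The only curve of degree $\Delta_1$ is a chain of four floors through $p_1,p_3,p_5,p_7$, joined by elevators through $p_2,p_4,p_6$. Its left slopes are all $0$, and its right slopes are $-1,0,0,1$ from bottom to top. To reach the degree $\Delta$ we have to tilt the top floor and one of the two middle floors by $-1$. The two choices account for the second summand in $\cN^0_{\F_0}(2,2)=12=10+2\cdot1$.
\end{example}

\begin{proof}[Proof of theorem \ref{thm-main}]
For $C\in\cC^g(\Delta)$, let $S(C)$ be the set of its $a$ floors of left slope $-1$, and put $\Phi(C)=T^{+1}_{S(C)}C$. All left slopes of $\Phi(C)$ are $0$, and all right slopes lie in $\{-1,0,1\}$. Only floors in $S(C)$ can have right slope $1$, so the number of such floors is $a-k$ for some $0\leq k\leq a$. Since the vectors in a degree add up to zero, there are also $a-k$ floors of right slope $-1$. The remaining $b+2k$ have right slope $0$. Thus $\Phi(C)$ has degree $\Delta_k$, and by lemma \ref{lem-tilt} we get a map
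\[
\Phi:\ \cC^g(\Delta)\longrightarrow\bigsqcup_{k=0}^{a}\cC^g(\Delta_k)
\]
that preserves multiplicities.

Now fix $C'\in\cC^g(\Delta_k)$. By lemma \ref{lem-tilt}, every preimage $C$ of $C'$ equals $T^{-1}_{S(C)}C'$. Conversely, for any set $S$ of floors of $C'$, the floors of left slope $-1$ in $T_S^{-1}C'$ are precisely those in $S$. So if this curve has degree $\Delta$, it is a preimage of $C'$, and it determines $S$. Hence the preimages of $C'$ are in bijection with the sets $S$ for which $T_S^{-1}C'$ has degree $\Delta$.

By the table in notation \ref{not-shear}, this happens if and only if $S$ has $a$ elements, contains all $a-k$ floors of right slope $1$, and contains no floor of right slope $-1$. (The number of right ends of slope $-1$ is then $(a-k)+k=a$, as required.) Such a set is given by a choice of $k$ of the $b+2k$ floors of right slope $0$. So $C'$ has exactly $\binom{b+2k}{k}$ preimages, each with the same multiplicity as $C'$. Summing over all $k$ and $C'$ gives \eqref{eq-main}.
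\end{proof}

\begin{remark}\label{rem-last}
The degree $\Delta_a$ has only horizontal ends. By the second paragraph of the proof of lemma \ref{lem-floors}, all edges of a curve in $\cC^g(\Delta_a)$ are then horizontal, so the curve has no vertex and is a straight line. Hence the summand $k=a$ in \eqref{eq-main} vanishes unless $(a,b,g)=(0,1,0)$, and otherwise the sum may be stopped at $k=a-1$, as it is in the statement of \cite{FM11}. In the exceptional case this summand equals $1$ and is needed; it is also included in the proof given there.
\end{remark}

\begin{remark}
The map $\Phi$ preserves the multiplicity $\mu$ of every single vertex. So the proof is unchanged if we replace $\mu$ by the Block--G\"ottsche weight $(q^{\mu/2}-q^{-\mu/2})/(q^{1/2}-q^{-1/2})$ of \cite{BG16}. The resulting counts are independent of the general points by \cite{IM13}. Therefore \eqref{eq-main} holds for the refined invariants as well, which gives a combinatorial proof of the formula of \cite{Bou21}.
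\end{remark}

\end{document}
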